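\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{On almost everywhere convergence in symmetric continuum opinion dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a continuum of agents interacts symmetrically, the distribution of opinions converges but individual opinions may not. Hendrickx and Olshevsky asked for a characterization of the settings in which almost every agent converges. We give one for bounded confidence interactions on an arbitrary network: the agents guaranteed to converge are exactly those outside the independent sets of the network. These agents converge in every dimension, under arbitrary additional time-varying symmetric interactions. Nearly all the others can be made to change camps forever in a \emph{time-invariant} model, by weakening the ties of an arbitrarily small set of agents. We also give a necessary and sufficient condition on scalar solutions that holds for all symmetric weights. Finally, for weights that depend only on opinions, we show that isotropy implies convergence in every dimension, while smoothness fails to do so already in the plane.
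\end{abstract}

\noindent\textbf{Key words.} multiagent systems, opinion dynamics, bounded confidence, graphons.

\noindent\textbf{AMS subject classifications.} 93D20, 91D30, 93A14.

\section{Introduction}

In many multi-agent systems the state decides who interacts with whom, so connectivity hypotheses cannot be checked in advance. For finitely many agents, reciprocity removes this difficulty. Hendrickx and Tsitsiklis \cite{HT} proved that under symmetric, or merely cut-balanced, interactions every opinion converges.

Hendrickx and Olshevsky \cite{HO} studied what survives in a continuum. They showed that symmetry forces the distribution of opinions to converge, and built an example in which a positive mass of agents nevertheless cycles forever. For scalar opinions they found two conditions that exclude this. The first is that \emph{all} agents with close opinions attract each other at a uniform rate. The second is that the weights are Lipschitz functions of the opinions and ignore the identities of the agents. They ended by asking whether the settings in which almost every agent converges can be characterized precisely.

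The weights in their example are steered as explicit functions of time, which leaves open whether an autonomous model can misbehave. Moreover, neither sufficient condition covers the bounded confidence model on a general network. Through the theory of graph limits \cite{Med}, such models have since become a standard description of large heterogeneous populations. The asymptotic results that we know of prove consensus under connectivity assumptions \cite{BPS,BST}, or concern indistinguishable agents \cite{BHT,CFT,JM}; see also the survey \cite{survey}. Nonconvergent bounded confidence systems with finitely many agents were found very recently \cite{ET,HOW}, but they rely on unequal radii and hence on asymmetry.

We answer the question of \cite{HO} for bounded confidence interactions on networks, where the answer turns out to be combinatorial. We also determine how far the second sufficient condition extends.

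\subsection{Model description}

Each agent $\alpha\in[0,1]$ holds an opinion $x_t(\alpha)\in\R^d$, and
\begin{equation}\label{main}
\dot x_t(\alpha)=\int_0^1 w(t,\alpha,\beta)\,\bigl(x_t(\beta)-x_t(\alpha)\bigr)\,d\beta .
\end{equation}
The weights are measurable, nonnegative, bounded and symmetric in $(\alpha,\beta)$. Any dependence on the opinions is absorbed in the notation. A solution is jointly measurable, bounded on bounded time intervals, and absolutely continuous in $t$ for each $\alpha$; it satisfies \eqref{main} for almost all $t$. We write $|A|$ for the Lebesgue measure of a set $A$ and $\mu_t$ for the distribution of $x_t$.

A \emph{network} is a symmetric measurable function $K:[0,1]^2\to[0,1]$. Its \emph{edges} are the pairs with $K>0$. We always assume that there are no isolated agents, that is, $\int K(\alpha,\beta)\,d\beta>0$ for almost all $\alpha$. An \emph{influence function} is a Lipschitz function $\varphi:[0,\infty)\to[0,1]$. It is of \emph{bounded confidence type} if it is positive on $(0,1)$ and zero on $[1,\infty)$. A network and an influence function define the time-invariant model
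\begin{equation}\label{bc}
\dot x_t(\alpha)=\int_0^1 K(\alpha,\beta)\,\varphi\bigl(|x_t(\beta)-x_t(\alpha)|\bigr)\bigl(x_t(\beta)-x_t(\alpha)\bigr)\,d\beta .
\end{equation}
By Picard iteration, \eqref{bc} has a unique solution for each bounded measurable initial condition.

A measurable set $A$ is \emph{independent} if $|A|>0$ and $K=0$ almost everywhere on $A\times A$. Among countable unions of independent sets, choose one of maximal measure and call it $U(K)$. It contains every independent set up to a null set. If there is no independent set, then $U(K)=\emptyset$.

\subsection{Particular cases of \eqref{bc}}

\noindent\emph{Example 1. Everyone may listen to everyone.} The network $K=1$ gives a smoothed continuous-time Hegselmann--Krause model \cite{HK}. Here $U(K)=\emptyset$, as for any $K$ that is positive almost everywhere.

\smallskip
\noindent\emph{Example 2. Similar agents.} The network $K=\mathbf 1_{|\alpha-\beta|<r}$ is proposed in \cite{HO}, but is covered by neither of the two sufficient conditions proved there. Again $U(K)=\emptyset$. The same holds for every continuous network that is positive on the diagonal.

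\smallskip
\noindent\emph{Example 3. Communities.} If $K$ is constant on the blocks of a finite partition, then $U(K)$ is the union of the communities without internal ties. For a bipartite network, such as readers and writers, $U(K)$ is the whole population.

\subsection{Main results}

Our first theorem allows arbitrary time-varying weights, as long as agents with close opinions attract each other along the edges of a network. It needs no connectivity, no uniform lower bound and no regularity of the weights.

\begin{theorem}\label{pos}
Let $K$ be a network, let $\varphi$ be of bounded confidence type, and let $x$ solve \eqref{main} in any dimension, with
\[
w(t,\alpha,\beta)\ \ge\ K(\alpha,\beta)\,\varphi\bigl(|x_t(\beta)-x_t(\alpha)|\bigr).
\]
Then almost every agent outside $U(K)$ converges, and its limit is an atom of $\lim_t\mu_t$. For almost every edge whose two agents converge, the two limits are either equal or at distance at least $1$.
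\end{theorem}

The case of constant $K$ and $d=1$ is the first sufficient condition of \cite{HO}. Our second and principal theorem shows that the exceptional set $U(K)$ is exactly right, for every network, even when time-varying weights are forbidden.

\begin{theorem}\label{neg}
Let $K$ be a network, let $\varphi$ be of bounded confidence type, and let $\delta>0$. There exist a set $E$ with $|E|<\delta$ and a network $\widetilde K\le K$ that has the same edges as $K$ and equals $K$ on all pairs of agents outside $E$, with the following property. For some bounded scalar initial condition, the solution of \eqref{bc} on the network $\widetilde K$ satisfies
\[
\limsup_{t\to\infty}x_t(\alpha)-\liminf_{t\to\infty}x_t(\alpha)\ \ge\ \tfrac1{20}
\]
for all $\alpha\in U(K)$ outside a set of measure less than $\delta$.
\end{theorem}

To our knowledge, this is the first nonconvergent example that is both symmetric and time-invariant. It exists for every $\varphi$ of bounded confidence type, although \eqref{bc} is then a gradient flow in $L^2$. On a bipartite network, $99\%$ of the population can oscillate forever. The network can also be made unweighted; see Remark \ref{unw}.

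The two theorems classify all the models \eqref{bc} in which agents react to a band of opinion differences. These include smooth bounded confidence, Gaussian decay, and sensors with a minimal range.

\begin{corollary}\label{class}
Let $K$ be a network and let $\varphi$ be an influence function with $\{s>0:\varphi(s)>0\}=(r_1,r_2)$, where $0\le r_1<r_2\le\infty$. In every dimension the following are equivalent.
\begin{enumerate}
\item[(a)] On every network with the same edges as $K$, and for every bounded initial condition, almost every agent of \eqref{bc} converges.
\item[(b)] $r_1>0$, or $r_2=\infty$, or $K$ has no independent set.
\end{enumerate}
\end{corollary}

We turn to the second sufficient condition of \cite{HO}, which works by preserving the order of scalar opinions. A much weaker form of order preservation is both necessary and sufficient. Say that $\alpha$ and $\beta$ \emph{trade places} if
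\[
\liminf_{t\to\infty}\bigl(x_t(\alpha)-x_t(\beta)\bigr)<0<\limsup_{t\to\infty}\bigl(x_t(\alpha)-x_t(\beta)\bigr).
\]

\begin{theorem}\label{order}
For a scalar solution of \eqref{main} with arbitrary symmetric weights, exactly one of the following holds.
\begin{enumerate}
\item[(a)] Almost every agent converges.
\item[(b)] There are sets $A,B$ of positive measure such that almost every pair in $A\times B$ trades places.
\end{enumerate}
\end{theorem}

In higher dimensions this applies to each coordinate. There, however, weights that ignore identities no longer preserve any order, and the correct hypothesis is isotropy rather than smoothness.

\begin{theorem}\label{anon}
Suppose that $w(t,\alpha,\beta)=\widetilde w(x_t(\alpha),x_t(\beta))$.
\begin{enumerate}
\item[(a)] If $\widetilde w(x,y)$ is any continuous nonnegative function of $|x-y|$, then almost every agent converges, in every dimension.
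\item[(b)] For $d=2$ there are a symmetric, nonnegative, compactly supported $C^\infty$ function $\widetilde w$ and a solution in which no agent converges.
\end{enumerate}
\end{theorem}

\subsection*{Outline}

Section \ref{tools} recalls convergence in distribution and derives the tools we need. Theorems \ref{pos} and \ref{order} are proved in Section \ref{conv}. Theorem \ref{neg} and Corollary \ref{class} are proved in Section \ref{absence}, and Theorem \ref{anon} in Section \ref{anonsec}. Section \ref{ccl} lists what remains open.

\section{Convergence in distribution}\label{tools}

The first two lemmas are small variants of results of \cite{HO}. We include their short proofs.

\begin{lemma}\label{maxp}
Add to the right side of \eqref{main}, with $d=1$, a bounded term that is at least $-\eta$, where $\eta\ge0$. Then $\inf x_t\ge\inf x_0-\eta t$. In particular, in any dimension, the opinions in \eqref{main} stay in the closed convex hull of the initial opinions and are Lipschitz in $t$, uniformly in $\alpha$.
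\end{lemma}

\begin{proof}
Let $e_t(\alpha)=(\inf x_0-\eta t-x_t(\alpha))_+$ and $D(t)=\sup_\alpha e_t(\alpha)$. When $e_t(\alpha)>0$ we have $x_t(\alpha)-x_t(\beta)\le D(t)$ for all $\beta$, so $\dot e_t(\alpha)\le (\sup w)D(t)$. Gronwall's inequality gives $D=0$. For the last statement, project on each direction.
\end{proof}

\begin{lemma}\label{energy}
For every solution of \eqref{main}, $\mu_t$ converges weakly to a probability measure $\mu_\infty$, and
\begin{equation}\label{en}
\int_0^\infty\!\!\iint w(t,\alpha,\beta)\,|x_t(\alpha)-x_t(\beta)|^2\,d\alpha\,d\beta\,dt<\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $F$ convex and $C^1$, symmetry gives
\[
\frac d{dt}\int F(x_t)=-\frac12\iint w\,\bigl(\nabla F(x_t(\alpha))-\nabla F(x_t(\beta))\bigr)\cdot\bigl(x_t(\alpha)-x_t(\beta)\bigr)\le0 .
\]
The choice $F(x)=|x|^2$ gives \eqref{en}. The choices $F(x)=e^{\theta\cdot x}$ show that the Laplace transforms of $\mu_t$ converge. All the $\mu_t$ are supported in one compact set, so they converge weakly.
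\end{proof}

We say that $\alpha$ and $\beta$ \emph{merge} if $|x_t(\alpha)-x_t(\beta)|\to0$. We will use repeatedly that the set of limit points of a bounded continuous trajectory is connected.

\begin{lemma}\label{atom}
An agent that merges with a set of agents of positive measure converges to an atom of $\mu_\infty$.
\end{lemma}

\begin{proof}
Let $m>0$ be the measure of that set, and suppose $x_{t_n}(\alpha)\to p$ with $t_n\to\infty$. Every closed ball $B$ centered at $p$ satisfies $\mu_\infty(B)\ge\limsup_n\mu_{t_n}(B)\ge m$. Hence $\mu_\infty(\{p\})\ge m$. There are finitely many such points, so the limit set of $x_t(\alpha)$ is finite and connected.
\end{proof}

The last tool is a compactness argument familiar from the theory of graphons; see \cite{HR}.

\begin{lemma}\label{weak}
Let $F\ge0$ be bounded and measurable on $[0,1]^2$. Suppose that $|A_n|,|B_n|\ge m>0$ and $\iint_{A_n\times B_n}F\to0$. Then $F=0$ almost everywhere on some $A\times B$ with $|A|,|B|\ge m$. If $A_n=B_n\subset D$ for all $n$, one can take $A=B\subset D$.
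\end{lemma}

\begin{proof}
Along a subsequence, $\mathbf 1_{A_n}$ and $\mathbf 1_{B_n}$ converge weakly in $L^2$ to functions $a,b$ with values in $[0,1]$ and integrals at least $m$. Sums of product functions are dense in $L^2([0,1]^2)$, so $\mathbf 1_{A_n\times B_n}$ converges weakly to $a(\alpha)b(\beta)$. Thus $\iint F\,a(\alpha)b(\beta)=0$. Take $A=\{a>0\}$ and $B=\{b>0\}$.
\end{proof}

\section{Convergence for almost all agents}\label{conv}

\subsection{Proof of Theorem \ref{pos}}

Write $z_t=|x_t(\alpha)-x_t(\beta)|$. By \eqref{en}, almost every edge satisfies $\int_0^\infty\varphi(z_t)z_t^2\,dt<\infty$. The integrand is uniformly continuous in $t$, so it tends to $0$. The limit set of $z_t$ is therefore an interval disjoint from $(0,1)$. Hence
\begin{equation}\label{dich}
\text{almost every edge either merges or satisfies }\liminf_{t\to\infty} z_t\ge1 .
\end{equation}
This proves the last assertion of the theorem.

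Let $D$ be the set of agents outside $U(K)$ that merge with only a null set of agents. By Lemma \ref{atom} it suffices to show that $|D|=0$. Suppose that $|D|>0$. By Fubini's theorem, almost every edge in $D\times D$ satisfies the second alternative in \eqref{dich}.

Cover the convex hull of the initial opinions by $q$ Borel sets of diameter at most $1/2$. For each integer $n$ there is a set $A_n\subset D$ with $|A_n|\ge|D|/q$ whose opinions at time $n$ all lie in one of these sets. Almost every edge belongs to $A_n\times A_n$ for only finitely many $n$, so $\iint_{A_n\times A_n}K\to0$ by dominated convergence. Lemma \ref{weak} now gives an independent set inside $D$. This is impossible, because $D$ is disjoint from $U(K)$. \qed

\subsection{Proof of Theorem \ref{order}}

Two convergent agents do not trade places, so (a) and (b) are incompatible. We assume that (b) fails and prove (a).

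We first show that $x_t$ converges in measure. Otherwise there are $\epsilon>0$ and times $s_n,t_n\to\infty$ with $|\{x_{t_n}>x_{s_n}+\epsilon\}|\ge\epsilon$. Take a finite grid of mesh less than $\epsilon/2$ that spans the range of opinions and contains no atom of $\mu_\infty$. Along a subsequence there are a grid point $c$ and $m>0$ such that
\[
A_n=\{x_{s_n}<c-\epsilon/4,\ \ x_{t_n}>c+\epsilon/4\}
\]
has measure at least $2m$. Since $\mu_{s_n}((c,\infty))-\mu_{t_n}((c,\infty))\to0$, the set $B_n=\{x_{s_n}>c\ge x_{t_n}\}$ has measure at least $m$ for large $n$. A pair that belongs to infinitely many $A_n\times B_n$ trades places. Apply Lemma \ref{weak} to the indicator function of the pairs that do not trade places. We obtain (b), a contradiction.

Let $x_\infty$ be the limit in measure, and suppose that (a) fails. After replacing $x$ by $-x$ if necessary, there are rationals $p<q$ such that
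\[
A=\{\alpha: x_\infty(\alpha)<p,\ \limsup_t x_t(\alpha)>q\}
\]
has positive measure. Fix $\alpha\in A$. Choose $t_n\to\infty$ with $x_{t_n}(\alpha)>q$, and pass to a subsequence along which $x_{t_n}\to x_\infty$ almost everywhere. Then $\limsup_t(x_t(\alpha)-x_t(\beta))\ge q-p$ for almost every $\beta\in A$. By Fubini's theorem and symmetry, almost every pair in $A\times A$ trades places, again a contradiction. \qed

\section{Absence of convergence}\label{absence}

\subsection{Proof sketch}

Agents in an independent set $M$ do not affect each other, so they stay still whenever everyone else is out of range. We split $M$ into two camps with opinions $\pm1/20$. The camps can be interchanged almost perfectly by finitely many operations of the form ``replace the opinions on a subset $S$ by their average,'' as in a counterflow heat exchanger. This paradoxical property of iterated conditional expectations is known; see \cite{CG,Kom}. Our task is to make the time-invariant model \eqref{bc} carry out infinitely many such operations.

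Each operation is performed by a device made of four tiny groups of agents, each much lighter than the previous one. We call them the \emph{anchor}, the \emph{timer}, the \emph{carrier} and the \emph{messenger}. The messenger starts near $M$ and is tied to $S$, so it makes the agents of $S$ agree. It must then be removed, or it would hold $S$ together forever. The timer starts at the very edge of the anchor's range and barely moves for a long time. When it finally falls toward the anchor, it attracts the carrier. The carrier comes within range of the messenger and picks it up. All three end next to the anchor, out of range of $M$.

Successive devices are given ever weaker ties, so each is dormant until the previous ones have finished. Small groups that undergo transitions at widely separated times also drive the nonconvergence result of Park and Pego \cite{PP} for a different nonlocal gradient flow. A last difficulty is that an arbitrary measurable network need not contain any complete bipartite piece. We therefore place the devices at Lebesgue points.

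\subsection{The proof}

Let $f(z)=\varphi(|z|)z$ for $z\in\R$. This function is odd and Lipschitz, and $|f|\le1$. For $c>0$ let $G_c=\{K\ge c\}$. We will use \eqref{bc} on subsets of $[0,1]$ and with bounded symmetric kernels other than $K$. By Gronwall's inequality, an error of size $O(\eta)$ in the initial condition or in the right side of \eqref{bc} changes the solution by $O(\eta)$ on a bounded time interval. Here all errors are measured in the supremum norm.

\bigskip
\noindent\emph{A. Interchanging two camps.}
\smallskip

For $S\subset M$ with $|S|>0$, let $P_S$ be the operator that replaces a function on $S$ by its average over $S$ and leaves it unchanged on $M\setminus S$. It is a linear contraction of $L^1(M)$.

\begin{lemma}\label{swap}
Let $u$ equal $1$ on one half of $M$ and $-1$ on the other half. For every $\epsilon>0$ there is a finite product $Q$ of operators $P_S$ with $\|Qu+u\|_{L^1(M)}\le\epsilon$.
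\end{lemma}

\begin{proof}
Split $\{u=1\}$ into sets $H_1,\dots,H_n$ and $\{u=-1\}$ into sets $C_1,\dots,C_n$, all of equal measure. Average over $H_i\cup C_j$ for all $(i,j)$ in lexicographic order. The value $v(i,j)$ produced at step $(i,j)$ satisfies
\[
v(i,j)=\tfrac12\bigl(v(i,j-1)+v(i-1,j)\bigr),\qquad v(i,0)=1,\quad v(0,j)=-1 .
\]
Thus $v(i,j)=2\pi(i,j)-1$, where $\pi(i,j)$ is the probability that a fair coin shows $j$ heads before it shows $i$ tails. The final value on $H_i$ is $v(i,n)$. For fixed $\theta<1$ it tends to $-1$ as $n\to\infty$, uniformly in $i\le\theta n$, by the law of large numbers. Similarly, the final value $v(n,j)$ on $C_j$ tends to $1$ uniformly in $j\le\theta n$. Take $\theta$ close to $1$ and then $n$ large.
\end{proof}

\bigskip
\noindent\emph{B. Finding room in the network.}
\smallskip

\begin{definition}
An independent set $M$ is \emph{admissible}, with distinct \emph{base points} $a,b\in(0,1)$ and level $c>0$, if $(a,b)$ is a density point of $G_c$ and
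\begin{equation}\label{leb}
\bigl|(M\times[b,b+s])\setminus G_c\bigr|=o(s)\qquad\text{as }s\downarrow0 .
\end{equation}
\end{definition}

Every subset of $M$ of positive measure is then admissible too.

\begin{lemma}\label{adm}
Every subset of $U(K)$ of positive measure contains an admissible set whose base points avoid any prescribed countable set.
\end{lemma}

\begin{proof}
The subset contains an independent set $A$. There are no isolated agents, so $G_c\cap(A\times[0,1])$ has positive measure for some $c>0$. Almost every point $(a,b)$ of this set has three properties. First, it is a density point of $G_c$. Second, $M=\{\alpha\in A:(\alpha,b)\in G_c\}$ has positive measure. Third,
\[
\int_b^{b+s}\|\mathbf 1_{G_c}(\cdot,\beta)-\mathbf 1_{G_c}(\cdot,b)\|_{L^1}\,d\beta=o(s),
\]
by Lebesgue's differentiation theorem for Bochner integrable functions \cite[Chapter II]{DU}. The third property implies \eqref{leb}.
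\end{proof}

The timer must move as a single body. The next lemma supplies weights that make this possible in spite of missing edges.

\begin{lemma}\label{reg}
Let $X,Y$ have positive measure and let $G\subset X\times Y$. Suppose that every row and every column of $X\times Y$ has a fraction at most $1/10$ outside $G$. Then there is a function $g:X\times Y\to[0,2]$ that vanishes outside $G$ and has average $1$ on every row and every column.
\end{lemma}

\begin{proof}
For a bounded function $h$, let $Rh(\alpha,\beta)$ be the average of $h\mathbf 1_{G^c}$ on row $\alpha$, plus its average on column $\beta$, minus its overall average. The operator $R$ has norm at most $3/10$ for the supremum norm. Hence $h=1+Rh$ has a solution with $|h-1|\le3/7$. The functions $Rh$ and $h\mathbf 1_{G^c}$ have the same row and column averages. Therefore $g=h\mathbf 1_G=1+Rh-h\mathbf 1_{G^c}$ is as required.
\end{proof}

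In parts C, D and E we fix an admissible set $M$ and a neighborhood $O$ of its base points that is disjoint from $M$. After discarding a null set, every $\alpha\in M$ satisfies $K(\alpha,\cdot)=0$ almost everywhere on $M$.

\bigskip
\noindent\emph{C. A device that averages once and leaves.}
\smallskip

\begin{lemma}\label{device}
Let $y:M\to\R$ be measurable with $\sup|y|<1/10$, let $S\subset M$ have positive measure, and let $0<\epsilon<1/2$. For every sufficiently small $s>0$ there exist
\begin{itemize}
\item a set $N\subset[a+s,a+5s]\cup[b+s,b+5s]$, with initial opinions in $[0,1.3]$,
\item a bounded symmetric kernel $J\ge0$ on $(M\cup N)^2$ that vanishes outside $G_c$ and on $M\times M$,
\item a time $T_1>0$,
\end{itemize}
such that the solution $\hat x$ of \eqref{bc} with kernel $J$, started from $y$ on $M$, satisfies
\[
\sup_{t\le T_1}\sup_M|\hat x_t|<\tfrac1{10},\qquad
\inf_N\hat x_{T_1}>\tfrac{11}{10},\qquad
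\|\hat x_{T_1}-P_Sy\|_{L^1(M)}\le\epsilon .
\]
\end{lemma}

\begin{proof}
The constants $k_3,k_4,T_*$ and $\lambda$ below depend only on $\varphi$. After them we choose $T_0$, then $s$, and finally $\Lambda$.

\smallskip
\emph{Step 1: a reference motion.} Put $k_2=1$ and consider the scalar equations
\begin{equation}\label{ref}
p_1\equiv1.2,\qquad \dot p_i=k_i\,f(p_{i-1}-p_i)\quad(i=2,3,4),
\end{equation}
with $p_2(0)=0.25$, $p_3(0)=1.3$ and any $p_4(0)\in[-0.1,0.1]$. Then $p_2$ increases to $1.2$, $p_3$ stays in $[0.25,1.3]$, and $p_4$ stays in $[-0.1,1.3]$.

Let $f_0>0$ be the minimum of $f$ on $[0.01,0.95]$, and choose $k_i=(k_{i-1}+100)/f_0$ for $i=3,4$. Since $|\dot p_{i-1}|\le k_{i-1}$, the gap $|p_i-p_{i-1}|$ decreases at rate at least $100$ while it lies in $[0.01,0.95]$. So once this gap is at most $0.95$, it is at most $0.01$ after a further time $0.01$, and remains so.

When $p_2=0.4$ we have $|p_3-p_2|\le0.9$. A time $0.01$ later, $p_3\in[0.39,0.42]$, and hence $|p_4-p_3|\le0.91$. Both gaps are thus eventually at most $0.01$. There is therefore a time $T_*$, independent of $p_4(0)$, such that
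\begin{equation}\label{out}
p_i(T_*)\ge1.16\qquad(i=1,\dots,4).
\end{equation}

\smallskip
\emph{Step 2: the groups and their ties.} Let $\lambda\in(0,1/2)$, to be fixed in Step 4. Let $I_1,\dots,I_4$ be the intervals with left endpoints $a+s$, $b+2s$, $a+3s$, $b+4s$ and lengths $|I_i|=\lambda^{i-1}s$. For small $s$ they are disjoint and contained in $O$.

The point $(a,b)$ is a density point of the symmetric set $G_c$. So for small $s$, a fraction at most $10^{-4}$ of each rectangle $I_i\times I_{i-1}$ lies outside $G_c$. Delete from each $I_i$ the agents that fail to be $G_c$-adjacent to more than a fraction $1/50$ of $I_{i-1}$ or of $I_{i+1}$. Call the remaining set $N_i$. By Markov's inequality, $|N_i|\ge0.99|I_i|$. Every agent of $N_i$ is then $G_c$-adjacent to at least $9/10$ of each neighboring group. By \eqref{leb},
\[
\omega:=|(S\times N_4)\setminus G_c|\,/\,|N_4|\ \longrightarrow\ 0\qquad\text{as }s\to0 .
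\]

The groups $N_1,\dots,N_4$ are the anchor, timer, carrier and messenger, and $N$ is their union. Let $g$ be given by Lemma \ref{reg} on $N_2\times N_1$. For $i=3,4$ and $\alpha\in N_i$, let $d(\alpha)$ be the measure of the set of $G_c$-neighbors of $\alpha$ in $N_{i-1}$. For a large parameter $\Lambda$, define
\[
J(\alpha,\beta)=
\begin{cases}
\Lambda\, g(\alpha,\beta)/|N_1| &\text{on }N_2\times N_1,\\
\Lambda k_i\,\mathbf 1_{G_c}(\alpha,\beta)/d(\alpha)&\text{on }N_i\times N_{i-1},\ i=3,4,\\
\mathbf 1_{G_c}(\alpha,\beta)/|N_4|&\text{on }N_4\times S.
\end{cases}
\]
Extend $J$ by symmetry, and by zero elsewhere. For $i=2,3,4$, each agent of $N_i$ puts total weight exactly $\Lambda k_i$ on $N_{i-1}$, while each agent of $N_{i-1}$ puts total weight at most $2\lambda\Lambda k_i$ on $N_i$. Agents of $S$ put total weight at most $1$ on $N_4$. Agents of $N_4$ put total weight at most $1/|N_4|$ on $S$.

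\smallskip
\emph{Step 3: averaging during $[0,T_0]$.} Solve
\[
\dot q_2=\Lambda f(q_1-q_2),\qquad \dot q_1=\Lambda\frac{|N_2|}{|N_1|}f(q_2-q_1)
\]
backward from $q_1(T_0)=1.2$ and $q_2(T_0)=0.25$. Going backward, the gap $q_1-q_2$ increases from $0.95$. It never reaches $1$, which is an equilibrium of its Lipschitz equation. Hence $q_1\in[1.2,1.25]$ and $q_2\in[0.2,0.25]$ on $[0,T_0]$.

Give $N_1,N_2,N_3,N_4$ the initial opinions $q_1(0)$, $q_2(0)$, $1.3$, $0$. On $[0,T_0]$ the solution is as follows. The groups $N_1$ and $N_2$ follow $q_1$ and $q_2$, because $g$ has constant row and column averages. The sets $N_3$ and $M\setminus S$ do not move. The set $S\cup N_4$ evolves as a closed system, with opinions bounded in absolute value by $\sup|y|$. Indeed, this motion keeps $N_3$ at distance more than $1$ from $N_2$ and $N_4$, so it solves the full equation, whose solution is unique.

Let $m$ be the average of $y$ on $S$, and let $V(t)=\int_{S\cup N_4}(\hat x_t-m)^2$. Let $\varphi_0>0$ be the minimum of $\varphi$ on $[\epsilon/4,1/5]$. Then $\varphi(|z|)z^2\ge\varphi_0(z^2-\epsilon^2/16)$ for $|z|\le1/5$. The identity in the proof of Lemma \ref{energy} gives
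\[
\dot V\le-2\varphi_0\Bigl(\frac1{|N_4|}\iint_{S\times N_4}\bigl(\hat x_t(\alpha)-\hat x_t(\beta)\bigr)^2-\frac{\epsilon^2}{16}-\omega\Bigr).
\]
Let $m_t$ be the average of $\hat x_t$ on $S$. The integral of $\hat x_t$ over $S\cup N_4$ is conserved, so $|m_t-m|\le|N_4|/|S|$. When $|N_4|\le|S|$, the first term in the parentheses is therefore at least $\int_S(\hat x_t-m_t)^2\ge V-2|N_4|$. Consequently
\[
V(T_0)\le e^{-2\varphi_0T_0}+\epsilon^2/16+\omega+2|N_4| .
\]
Choose $T_0$ large and then $s$ small, so that $V(T_0)\le\epsilon^2/4$. Then
\begin{equation}\label{avg}
\|\hat x_{T_0}-P_Sy\|_{L^1(M)}\le\epsilon/2 .
\end{equation}
These choices do not depend on $\Lambda$.

\smallskip
\emph{Step 4: departure.} Let $T_1=T_0+T_*/\Lambda$, and use the fast time $\tau=\Lambda(t-T_0)\in[0,T_*]$. Compare each agent of $N_i$ with $p_i(\tau)$. For an agent of $N_4$, start $p_4$ from that agent's own opinion at time $T_0$. Let $e(\tau)$ be the supremum over $N$ of the resulting errors, so that $e(0)=0$.

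Let $L$ be the Lipschitz constant of $f$, and recall that $k_4\ge k_3\ge k_2$. By the bounds on total weights in Step 2,
\[
e(\tau)\le\int_0^\tau\Bigl(2Lk_4\,e(\tau')+2\lambda k_4+\frac1{\Lambda|N_4|}\Bigr)d\tau' .
\]
Fix $\lambda$ so that $2\lambda k_4T_*e^{2Lk_4T_*}\le0.02$; this depends only on $\varphi$. For large $\Lambda$, Gronwall's inequality gives $e(T_*)\le0.05$. By \eqref{out}, all opinions in $N$ are at least $1.11$ at time $T_1$. During $[T_0,T_1]$ the agents of $M$ move by at most $T_*/\Lambda$. For large $\Lambda$, this and \eqref{avg} give the other two conclusions.
\end{proof}

\bigskip
\noindent\emph{D. Adding one device to a system.}
\smallskip

\begin{definition}
A \emph{stage} consists of the following data:
\begin{itemize}
\item a set $E\subset O$ at positive distance from $a$ and $b$;
\item a symmetric kernel on $(M\cup E)^2$ that lies between $0$ and $K$, has the same zeros as $K$, and equals $K$ on $M\times M$;
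\item initial opinions in $[-0.1,1.3]$ on $M\cup E$;
\item a time $T$ at which the solution satisfies $\sup_M|x_T|<1/10$ and $\inf_Ex_T>11/10$.
\end{itemize}
A second stage \emph{extends} the first if $E'\supset E$, $T'\ge T+1$, and the kernels and initial opinions agree on $M\cup E$.
\end{definition}

\begin{lemma}\label{extend}
Given a stage, a set $S\subset M$ of positive measure and $0<\epsilon<1/2$, there is an extension whose solution $x'$ satisfies
\[
\sup_{t\le T}\sup_{M\cup E}|x'_t-x_t|\le\epsilon,\qquad \|x'_{T'}-P_Sx_T\|_{L^1(M)}\le\epsilon .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{device} to $y=x_T|_M$ with accuracy $\epsilon/2$, taking $s$ so small that $N\subset O\setminus E$. Let $E'=E\cup N$, and give $N$ the initial opinions from that lemma. On pairs with at least one member in $N$, use the kernel
\[
\eta J+\eta^2K,
\]
where $J$ is extended by zero. Since $J$ is bounded and vanishes outside $G_c$, for small $\eta$ this kernel is at most $K$ and has the same zeros as $K$. Let $T'=T+T_1/\eta$.

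On $[0,T]$, the agents of $N$ move by $O(\eta)$, and $x'=x+O(\eta)$ on $M\cup E$. After time $T$, consider the maximal subinterval $[T,T'')$ of $[T,T']$ on which
\begin{equation}\label{sep}
\sup_M|x'_t|<1/10\qquad\text{and}\qquad\inf_Ex'_t>11/10 .
\end{equation}
On this interval $M$ and $E$ do not interact, and $M$ has no internal interactions. The only outside force on $E$ comes from $N$ and is at most $\eta^2$. By Lemma \ref{maxp}, $\inf_Ex'_t\ge\inf_Ex_T-O(\eta)$.

In the slow time $\eta(t-T)\in[0,T_1]$, the agents of $M\cup N$ satisfy the equation with kernel $J$ up to an error $O(\eta)$, and they start within $O(\eta)$ of $\hat x_0$. Hence they stay within $O(\eta)$ of $\hat x$. For small $\eta$, both inequalities in \eqref{sep} thus hold with a margin independent of $\eta$, and by continuity they persist up to $T'$. The conclusions now follow from those of Lemma \ref{device}.
\end{proof}

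\bigskip
\noindent\emph{E. Infinitely many devices.}
\smallskip

Fix $\epsilon\in(0,1/2)$, and let $u$ be as in Lemma \ref{swap}. Choose products $Q_1,Q_2,\dots$ with $\|Q_ku+u\|_{L^1(M)}\le\epsilon2^{-k}$. Since they are linear contractions,
\[
\|Q_k\cdots Q_1u-(-1)^ku\|_{L^1(M)}\le\epsilon\qqu\text{for all }k.
\]
List all their factors, in order of application, as $P_{S_1},P_{S_2},\dots$.

Start from the stage with $E_0=\emptyset$, time $0$ and initial opinions $u/20$. Apply Lemma \ref{extend} successively with $S_j$ and $\epsilon2^{-j}$. This gives sets $E_j$, times $t_j\to\infty$ and solutions $x^j$ with
\[
\|x^j_{t_j}-P_{S_j}\cdots P_{S_1}u/20\|_{L^1(M)}\le\epsilon .
\]
The kernels and initial opinions are consistent, so they define a system on $M\cup E_\infty$, where $E_\infty=\bigcup_jE_j$. For each $j$, the sequence $(x^i)_{i\ge j}$ is uniformly Cauchy on $[0,t_j]\times(M\cup E_j)$, and its limit $x$ is within $\epsilon$ of $x^j$ there. Dominated convergence in the integral form of \eqref{bc} shows that $x$ solves the system on $M\cup E_\infty$. Its opinions lie in $[-0.1,1.3]$.

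Let $\sigma_k$ be the time $t_j$ at which the factors of $Q_k$ have all been applied. Then
\[
\|x_{\sigma_k}-(-1)^ku/20\|_{L^1(M)}\le3\epsilon\qquad\text{for all }k .
\]
For each $k$, the inequality $|x_{\sigma_k}-(-1)^ku/20|\le1/40$ therefore holds on $M$ outside a set of measure $120\epsilon$. By Fatou's lemma, outside a set of measure $240\epsilon$ it holds for infinitely many even $k$ and for infinitely many odd $k$. All these agents satisfy $\limsup_tx_t\ge1/40$ and $\liminf_tx_t\le-1/40$.

\bigskip
\noindent\emph{F. Covering $U(K)$.}
\smallskip

Take a maximal family of disjoint admissible subsets of $U(K)$ with pairwise distinct base points. It is countable, so by Lemma \ref{adm} it covers $U(K)$ up to a null set. Keep finitely many members $M_1,\dots,M_n$ that cover all but measure $\delta/3$. Choose disjoint neighborhoods $O_1,\dots,O_n$ of their pairs of base points, of total measure less than $\delta/3$. Remove all these neighborhoods from every $M_i$; they can be taken small enough that each $M_i$ keeps positive measure.

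Carry out part E for each $M_i$ and $O_i$, with $240\,n\epsilon<\delta/3$, and translate the opinions of the $i$th system by $10i$. Give all remaining agents the opinion $0$. Let $\widetilde K$ be the constructed kernel within each system, and $K$ on all other pairs. Different systems and the remaining agents are always more than $1$ apart, so together they form the solution of \eqref{bc} on $\widetilde K$. Taking for $E$ the union of the sets $E_\infty$ proves Theorem \ref{neg}. \qed

\begin{remark}\label{unw}
Weights other than $0$ and $1$ are not needed for nonconvergence. On the label space $[0,1]\times[0,1)$, join $(\alpha,\theta)$ and $(\beta,\theta')$ when the fractional part of $\theta+\theta'$ is less than $\widetilde K(\alpha,\beta)$. Then $x_t(\alpha,\theta)=x_t(\alpha)$ solves \eqref{bc} on this unweighted network. The network is bipartite if $K$ is, and its label space is measure-theoretically isomorphic to $[0,1]$.
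\end{remark}

\subsection{Proof of Corollary \ref{class}}

If $r_1>0$, then $|\dot x_t(\alpha)|\le r_1^{-1}\int w\,|x_t(\alpha)-x_t(\beta)|^2\,d\beta$. By \eqref{en}, almost every trajectory has finite length. If $r_1=0$ and $r_2=\infty$, the argument for \eqref{dich} shows that almost every edge merges. There are no isolated agents, so Lemma \ref{atom} applies to almost every agent. In the remaining case, rescale the opinions so that $r_2=1$. The equivalence then follows from Theorem \ref{pos} and from Theorem \ref{neg}, applied with $\delta<|U(K)|$ and with all opinions on a line. \qed

\section{Weights that depend only on opinions}\label{anonsec}

\subsection{Proof of Theorem \ref{anon}(a)}

Write $\widetilde w(x,y)=\psi(|x-y|)$. If $\psi$ vanishes on some interval $(0,r)$, almost every trajectory has finite length, as in the preceding proof. Otherwise choose $s_n\downarrow0$ with $\psi(s_n)>0$.

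By \eqref{en}, for almost every $\alpha$ the function
\[
t\longmapsto\int\psi(|x_t(\alpha)-y|)\,|x_t(\alpha)-y|^2\,d\mu_t(y)
\]
is integrable. It is uniformly continuous, so it tends to $0$. Every limit point $p$ of $x_t(\alpha)$ therefore satisfies $\int\psi(|p-y|)|p-y|^2\,d\mu_\infty(y)=0$. In particular, no point of the support of $\mu_\infty$ lies at any of the distances $s_n$ from $p$.

Weak convergence also gives $\int\operatorname{dist}(x_t(\alpha),\operatorname{supp}\mu_\infty)\,d\alpha\to0$. By Fatou's lemma, almost every agent has a limit point $q$ in the support. Its limit set is connected, contains $q$, and misses all the spheres of radius $s_n$ about $q$. It is therefore $\{q\}$. \qed

\subsection{Proof of Theorem \ref{anon}(b)}

We use two rings of agents that rotate in opposite directions while approaching each other. The gap between the rings serves as a clock.

Identify $\R^2$ with $\mathbb C$ and fix a small $h_0>0$. Choose smooth nonnegative functions as follows:
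\begin{itemize}
\item $\chi$ is supported in $(1,2)$ and has integral $4\pi$;
\item $\zeta$ has compact support in $(0,\infty)$ and equals $1$ on $[1/2,2]$;
\item $\gamma(h)$ equals $e^{-1/h}$ for $0<h\le h_0$ and vanishes for $h\ge2h_0$.
\end{itemize}
For $|x|>|y|>0$ with $h=|x|-|y|<2h_0$, let $k=\log(1/h)$, let $\vartheta\in(-\pi,\pi]$ be the argument of $y/x$, and put
\[
\widetilde w(x,y)=\widetilde w(y,x)=\zeta(|x|)\,\zeta(|y|)\,\gamma(h)\,k\,\chi(k\vartheta).
\]
Put $\widetilde w=0$ for all other pairs. This function is $C^\infty$. Indeed, as $h\to0$ the derivatives of $k\chi(k\vartheta)$ grow at most like powers of $1/h$, while $\gamma$ vanishes to infinite order.

Spread half of the agents uniformly on a circle of radius $\rho_1=1+h_0$ and the other half on a circle of radius $\rho_2=1$, both centered at the origin. Agents on the same circle do not interact. Set $h=\rho_1-\rho_2$ and
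\[
C+iS=\frac1{4\pi}\int\chi(v)\,e^{iv/k}\,dv .
\]
As long as the radii lie in $[1/2,2]$, we obtain a solution in which the circles have radii $\rho_1,\rho_2$ and have rotated through angles $\theta_1,\theta_2$, provided that
\[
\dot\rho_1=\gamma\,(C\rho_2-\rho_1),\quad \dot\rho_2=\gamma\,(C\rho_1-\rho_2),\quad
\dot\theta_1=\gamma S\frac{\rho_2}{\rho_1},\quad \dot\theta_2=-\gamma S\frac{\rho_1}{\rho_2}.
\]
Then $\dot h=-\gamma(h)(1+C)h$, so $h$ stays positive and $\dot k=\gamma(h)(1+C)>0$. For large $k$ we have $0\le1-C\le2/k^2$ and $S\ge1/(2k)$. Using $k$ as the time variable,
\[
\frac d{dk}\log(\rho_1+\rho_2)=-\frac{1-C}{1+C}\in\Bigl[-\frac2{k^2},0\Bigr].
\]
For small $h_0$ the radii thus remain in $[1/2,2]$ forever, and $h\to0$, so $k\to\infty$. Finally, $|d\theta_j/dk|\ge1/(16k)$ for $j=1,2$, with constant sign. Both circles make infinitely many turns, and no agent converges. \qed

\section{Conclusion}\label{ccl}

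For bounded confidence interactions, an agent's convergence is guaranteed precisely when it lies outside the independent sets of the network. Symmetry, smoothness, time invariance and a gradient structure do not together replace this condition. When identities play no role, smoothness suffices for scalar opinions but not in the plane, while isotropy suffices in every dimension.

Two questions remain. Theorem \ref{pos} covers the sharp cutoff of Hegselmann and Krause, but our proof of Theorem \ref{neg} needs a Lipschitz influence function, and we do not know how to remove this assumption. Also, Theorem \ref{neg} adjusts the ties of a small set of agents. It would be interesting to decide, for one fixed weighted network with an independent set, whether some initial condition leads to nonconvergence.

\end{document}
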